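\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\renewcommand{\mod}{\mathsf{mod}\,}
\newcommand{\Mod}{\mathsf{Mod}\,}
\newcommand{\add}{\mathsf{add}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tHom}{\widetilde{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\KG}{\operatorname{KG}}
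\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[Krull--Gabriel dimension and representation dimension]{Algebras with Krull--Gabriel dimension have representation dimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite dimensional algebra over an algebraically closed field, and suppose that the Krull--Gabriel dimension of $\mod(\mod A)$ is defined. We prove that every finite dimensional $A$-module is a direct summand of a generator-cogenerator whose endomorphism algebra has global dimension at most three. In particular, $A$ has representation dimension at most three and finite finitistic dimension. We also prove that every $n$-cluster-tilting subcategory of $\mod A$ with $n\geq2$ has an additive generator. No classification of algebras or modules is used, apart from the Kronecker algebra.
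\end{abstract}
\maketitle

\section*{Introduction}

Auslander's formula presents $\mod A$ as a Serre quotient of the functor category $\mod(\mod A)$. Ogawa \cite{Oga} showed more generally that each functorially finite subcategory $\B$ of $\mod A$ containing $A$ gives a recollement $(\mod\underline\B,\mod\B,\mod A)$. For $\B=\mod A$ the middle term has global dimension at most two, but it is usually very large. Its size is measured by the Krull--Gabriel dimension $\KG(A)$ of Geigle \cite{Gei}. If instead $\B=\add T$ for a generator-cogenerator $T$, the middle term is the module category of $\End_A(T)$. The least global dimension obtained in this way is Auslander's representation dimension \cite{Aus}.

The representation dimension is at most two exactly for representation-finite algebras \cite{Aus}, and it can be arbitrarily large \cite{Rou}. It is a long-standing question whether it is at most three for all tame algebras. This is known for several classes with an explicit description, such as special biserial algebras \cite{EHIS}, domestic weakly symmetric algebras \cite{BHS} and selfinjective algebras of Euclidean type \cite{AST}. We obtain this bound, in a stronger form, from a condition on the functor category alone.

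\begin{thm}[Theorem \ref{thm:main}]
Suppose that $\KG(A)$ is defined. Then every $U\in\mod A$ is a direct summand of a generator-cogenerator $T$ with $\gldim\End_A(T)\leq3$. In particular, the representation dimension of $A$ is at most three.
\end{thm}

The freedom to prescribe $U$ is a strong property: it fails for a wild hereditary algebra (Example \ref{ex:wild}). The hypothesis holds, for instance, for domestic string algebras \cite{LPP} and domestic cycle-finite algebras \cite{Sko}; see \cite{Pas} for a longer list. Prest conjectured that it holds exactly for the domestic algebras \cite[Conj.~9.1.15]{Pre}. We do not prove that domestic algebras satisfy it, and we do not settle the question for all tame algebras.

In Section 2 we attach to each generic module over a tame algebra an exact functor $K$ from $A$-modules to Kronecker modules, having both adjoints. In Section 3 we define $\add T$ by bounding the indecomposable summands of $KX$, simultaneously for all generic modules. The use of a submodule-closed class at this point goes back to Auslander; see \cite{Rin2}. The construction needs $A$ to have only finitely many generic modules. This is the other implication of Prest's conjecture, and we include a proof in Sections 4 and 5.

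In Section 6 we apply the same tools to Iyama's question \cite[2.5]{Iya} whether $n$-cluster-tilting subcategories with $n\geq2$ have additive generators. The answer is affirmative when $\KG(A)$ is defined (Theorem \ref{thm:rigid}).

\subsection*{Notation and convention}
The field $k$ is algebraically closed, $A$ is a finite dimensional $k$-algebra, $D=\Hom_k(-,k)$, and $\nu$ is the Nakayama functor. We write $\Mod A$ for all right modules and $\mod A$ for the finite dimensional ones. ``Almost all'' means all but finitely many. A module $X\in\mod A$ is \emph{periodic} if $\tau^rX\cong X$ for some $r>0$. We put
$$\PP=\add\{\tau^{-i}A\mid i\geq0\},\qquad \PP'=\add\{\tau^iDA\mid i\geq 0\},$$
and write $\tHom$ for $\Hom$ modulo the ideal $[\PP]$ of maps factoring through $\PP$. The category $\PP\cap\PP'$ has finitely many indecomposables, since they lie in finite $\tau$-orbits of projectives.

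\section{Preliminaries}

\subsection{Krull--Gabriel dimension}
Let $\F$ be the abelian category of finitely presented covariant functors $\mod A\to\mod k$. It is dual to $\mod(\mod A)$. Each $F\in\F$ extends to a functor on $\Mod A$ commuting with direct limits and products. Put $\F_{-1}=0$, let $\F_{\alpha+1}$ consist of the objects of finite length in $\F/\F_\alpha$, and take unions at limit ordinals. We say that $\KG(A)$ is \emph{defined} if $\F_\alpha=\F$ for some $\alpha$. This condition is left-right symmetric. A module is \emph{generic} if it is indecomposable, infinite dimensional, and of finite length over its endomorphism ring. The endomorphism ring is then local with nilpotent radical.

We use the following facts from \cite{CB3,Kra2,Pre}.
\begin{itemize}
\item[(F1)] Taking common zeros is a bijection from the Serre subcategories of $\F$ to the \emph{definable} subcategories of $\Mod A$. These are the classes closed under reduced products and pure submodules.
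\item[(F2)] Every function $\F\to\mathbb N$ which is additive on short exact sequences is a finite sum of functions $F\mapsto\operatorname{length}_{\End G}F(G)$, with $G$ generic or finite dimensional indecomposable. Such a $G$ is determined by the functors vanishing on it.
\item[(F3)] Suppose that $\KG(A)$ is defined. Then $A$ is tame \cite[Prop.~8.15]{Kra2}. Moreover, every non-empty set $\Sigma$ of generic modules has an isolated point: some $F\in\F$ is non-zero on exactly one member of $\Sigma$.
\end{itemize}
The next lemma is standard; compare \cite[Lem.~4.4]{Sch}.

\begin{lemma}\label{lem:limit}
Suppose that $\KG(A)$ is defined. Let $X_1,X_2,\dots$ be pairwise non-isomorphic modules, each generic or finite dimensional indecomposable. There is a generic module $G$ such that $F(G)\neq0$ implies $F(X_i)\neq0$ for infinitely many $i$.
\end{lemma}
\begin{proof}
The functors vanishing on almost all $X_i$ form a proper Serre subcategory which contains the simple functors. Since the forgetful functor generates $\F$ as a Serre subcategory, it lies in a maximal proper one, $\mathcal S$. The category $\F/\mathcal S$ has a simple object, so by maximality it is a length category. Apply (F2) to its length function. The resulting modules are generic, because the simple functors vanish on them.
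\end{proof}

By \cite{Kra1}, $\tau$ extends to an equivalence $\underline{\mathsf{Mod}}\,A\to\overline{\mathsf{Mod}}\,A$, which can be computed from any projective presentation. We take $\tau Y$ without injective summands. If $F\in\F$ vanishes on injectives, then $F\circ\tau\in\F$, compatibly with the extension to $\Mod A$. For $Z\in\mod A$ and arbitrary $Y$ we have the Auslander--Reiten formulas $D\Ext^1(Z,Y)\cong\overline{\Hom}(Y,\tau Z)$ and $\Ext^1(Y,\tau Z)\cong D\underline{\Hom}(Z,Y)$.

\subsection{Kronecker modules}
A Kronecker module is a pair of linear maps $\alpha,\beta:V_0\to V_1$. We regard a $k[x]$-module as a Kronecker module with $\alpha=x$ and $\beta=1$. The finite dimensional indecomposables are
\begin{itemize}
\item the preprojective modules $L_n=(k[x]_{<n}\rightrightarrows k[x]_{\leq n})\subset k[x]$ for $n\geq0$;
\item the preinjective modules $I_n=DL_n$;
\item the regular modules $k_\lambda[m]=k[x]/(x-\lambda)^m$ with \emph{eigenvalue} $\lambda\in k$, and their analogs for $\lambda=\infty$.
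\end{itemize}
We put $k_\lambda=k_\lambda[1]$ and $Q=k(x)$. Recall that $\Hom(L_m,L_n)=k[x]_{\leq n-m}$, that $I_n$ maps non-trivially to no indecomposable other than $I_0,\dots,I_n$, and that regular modules do not map to preprojective ones.

By \cite{Rin1}, $Q$ lies in the definable subcategory generated by any infinite set of finite dimensional indecomposables, and not in that generated by a finite set. Infinitely many modules $k_\lambda[m]$ with the same $\lambda$ also generate the adic module and the Pr\"ufer module at $\lambda$.

\subsection{Tame algebras}

\begin{theorem}[Crawley-Boevey \cite{CB1,CB2}]\label{thm:CB}
Let $A$ be tame.
\begin{itemize}
\item[(i)] In each dimension, almost all indecomposable modules $X$ satisfy $\tau X\cong X$.
\item[(ii)] Each generic module is of the form $k(x)\otimes_\Gamma M_G$, where $\Gamma$ is a finitely generated localization of $k[x]$ and $M_G$ is a $\Gamma$-$A$-bimodule, free of finite rank over $\Gamma$. The functor $-\otimes_\Gamma M_G$ preserves indecomposability and almost split sequences, and reflects isomorphism classes.
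\item[(iii)] The algebra $A$ is domestic if and only if it has finitely many generic modules.
\end{itemize}
\end{theorem}

\section{Adjoint triples arising from generic modules}

In this section $A$ is tame and $G$ is generic. Take a minimal projective presentation of $G$ over $A\otimes k(x)$, clear denominators, and pass to the companion linearization. The last step only adds summands $1:P\to P$. We obtain a map
$$d=d_0-xd_1:P_1[x]\to P_0[x],$$
where $d_0,d_1:P_1\to P_0$ are maps of finitely generated projective $A$-modules. We call it a \emph{pencil} for $G$. Define an exact functor from $\Mod A$ to Kronecker modules by
$$KX=\bigl(\Hom_A(P_0,X)\rightrightarrows\Hom_A(P_1,X)\bigr),\qquad \alpha=d_0^*,\quad\beta=d_1^*.$$
It has a left adjoint $\Phi$ and a right adjoint $\Psi$. We write $\eta:1\to K\Phi$ for the unit and $\epsilon:K\Psi\to1$ for the counit. For a $k[x]$-module $V$,
$$\Phi V=\Cok(P_1\otimes V\xrightarrow{d}P_0\otimes V),\qquad \Psi V=\Ker(\nu P_1\otimes V\xrightarrow{\nu d}\nu P_0\otimes V).$$
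Hence $\Psi V\cong\tau\Phi V$ in $\overline{\mathsf{Mod}}\,A$, naturally in $V$. Put $M=\Phi k[x]$ and $M^+=\Psi k[x]$. In the same way,
$$\Phi L_{n+2}=\Cok(P_1\otimes k[x]_{\leq n}\to P_0\otimes k[x]_{\leq n+1}),\qquad \Psi L_n=M^+\cap(\nu P_1\otimes k[x]_{\leq n}),$$
so $\Psi L_n\cong\tau\Phi L_{n+2}$ in $\overline{\mathsf{mod}}\,A$.

We have $\Phi Q\cong G$. For almost all $\lambda\in k$, the modules $R_\lambda[m]=\Phi k_\lambda[m]$ form a homogeneous tube, $\Phi$ preserves its almost split sequences, and $\Psi k_\lambda\cong\tau R_\lambda\cong R_\lambda$, where $R_\lambda=R_\lambda[1]$. These tubes are pairwise distinct. We call such $\lambda$ \emph{good}, and all other eigenvalues, including $\infty$, \emph{bad}. We will declare finitely many further values bad. By generic base change, for $F\in\F$ we have
\begin{equation}\label{eq:spec}
\begin{aligned}
F(G)\neq0\ &\Longleftrightarrow\ F(R_\lambda)\neq0\text{ for infinitely many }\lambda\\
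&\Longleftrightarrow\ F(R_\lambda)\neq0\text{ for almost all }\lambda.
\end{aligned}
\end{equation}
By (F2), the families of two distinct generic modules therefore share only finitely many tubes.

\begin{lemma}\label{lem:mult}
Let $\lambda$ be good. A map $k_\lambda[m]\to KX$ is a split monomorphism if and only if its adjoint $R_\lambda[m]\to X$ is one. For $X\in\mod A$, the multiplicity of $k_\lambda[m]$ in $KX$ equals that of $R_\lambda[m]$ in $X$.
\end{lemma}
\begin{proof}
A map is not a split monomorphism exactly when it factors through the left almost split map, and $\Phi$ preserves this map. The multiplicity is the dimension of the space of maps modulo those which factor in this way.
\end{proof}

\begin{proposition}\label{prop:key}
There are a finite dimensional Kronecker module $W$, non-zero polynomials $g,h$, and natural transformations $\theta':\Phi\to\Psi$ and $\theta:\Psi\to\Phi$ on $\Mod k[x]$, with the following properties.
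\begin{itemize}
\item[(i)] The map $\theta'_V$ is invertible for $V=Q$, and for $V=k_\lambda[m]$ with $\lambda$ good. For these $V$ we have $K\Phi V\cong\eta(V)\oplus(W\otimes_kV)$.
\item[(ii)] $\epsilon K(\theta')\eta=g$.
\item[(iii)] The map $K(\theta_V)-h\eta\epsilon$ factors $k[x]$-linearly through $W\otimes_kV$.
\end{itemize}
\end{proposition}
\begin{proof}
The formation of $\Hom_{A[x]}(M,M^+)$ commutes with specialization at almost all $\lambda$. So there is $\theta':M\to M^+$ which is invertible at one general point, and hence at almost all points. It induces $\theta':\Phi\to\Psi$. The natural endomorphism $\epsilon K(\theta')\eta$ of the identity is a polynomial $g$.

We claim that $g\neq0$. Let $\lambda$ be general. By Lemma \ref{lem:mult}, $\eta:k_\lambda\to KR_\lambda$ has a retraction. The adjoint of this retraction is $\theta'u$ for some $u\in\End R_\lambda$. Write $u=\gamma+r$ with $\gamma\in k$ and $r$ in the radical. Since $K(r)\eta$ is not a split monomorphism, $\epsilon K(\theta')K(r)\eta=0$. Hence $\gamma g(\lambda)=1$.

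Thus, over the field $k(x)$, we have $KG=\eta(Q)\oplus Y$ with $Y=\Ker\epsilon K(\theta')$. By Lemma \ref{lem:mult}, almost all specializations of $Y$ have only bad eigenvalues. So the eigenvalues of $Y$ are constant, and Kronecker's normal form gives $Y\cong W\otimes k(x)$. This proves (i). It also shows that $K(\theta'^{-1})-g^{-1}\eta\epsilon$ factors through $W\otimes k(x)$. Clearing denominators gives a map $M^+\to M$ satisfying (iii) for $V=k[x]$.

Finally, $M^+\otimes_{k[x]}V\to\Psi V$ is injective, and its cokernel is killed by a polynomial $h_0\neq0$ which kills the torsion of $\Cok\nu d$. Let $\theta_V$ be the composite $\Psi V\xrightarrow{h_0}M^+\otimes_{k[x]} V\to\Phi V$. Then (iii) holds in general.
\end{proof}

We declare the roots of $gh$ bad. The eigenvalues of $W$, $KA$ and $K(DA)$ are bad by Lemma \ref{lem:mult}.

We shall use two symmetries. Interchanging $d_0$ and $d_1$ gives a pencil for $G$ with the same family and with inverted eigenvalues. The transpose of $d$ is a pencil for a generic $A^{\op}$-module, with family $DR_\lambda$, whose associated functor sends $DX$ to $DKX$. This gives a bijection between the generic modules over $A$ and over $A^{\op}$, and it interchanges the roles of $L_n$ and $I_n$.

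\begin{lemma}\label{lem:transfer}
Let $X,Y\in\Mod A$.
\begin{itemize}
\item[(i)] Given a $k[x]$-module $V$ and maps $\pi:KX\to V$ and $\iota:V\to KY$, there is $f:X\to Y$ such that $Kf-\iota h\pi$ factors through $W\otimes V$.
\item[(ii)] There is $c\geq\deg h$, depending only on the pencil, with the following property. Given $\pi:KX\to L_n$ and $\iota:L_{n+c}\to KY$, there is $f:X\to Y$ such that $Kf-\iota h\pi$ factors through $\add W$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Compose the adjoints of $\pi$ and $\iota$ with $\theta_V$.

(ii) Filter $M$ and $M^+$ by degree. A $k[x]$-linear map between subquotients of finitely generated free modules raises degrees by a bounded amount. Apply this to $\theta$, to the factorization in Proposition \ref{prop:key}(iii), and to a $k[x]$-linear section of $d:P_1[x]\to\operatorname{Im}d$. The section shows that the kernel of $\Phi L_m\to M$ dies in $\Phi L_{m+c'}$ for a fixed $c'$. So for a fixed $c$, the map $\theta$ lifts to $\Psi L_n\to\Phi L_{n+c}$, and $K$ of this lift differs from $\eta h\epsilon$ by a map through $W\otimes k[x]_{\leq n+c}$. Now argue as in (i).
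\end{proof}

\begin{lemma}\label{lem:nbhd}
\begin{itemize}
\item[(i)] For each finite set $\T$ of finite dimensional Kronecker modules, there is $F\in\F$ such that $F(G)\neq0$, and $F(X)=0$ whenever $KX\in\add\T$.
\item[(ii)] Let $F(G)\neq0$. There is $n$ such that $F(X)\neq0$ whenever $X\in\mod A$ and $KX$ has an indecomposable summand of dimension greater than $n$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Some finitely presented functor on Kronecker modules vanishes on $\T$ but not on $Q$. Compose it with $K$, and note that $Q$ is a summand of $KG$.

(ii) The pure submodules of the modules $KY$ with $F(Y)=0$ form a definable class. If the claim fails, this class contains $Q$. Then $Q$ is a summand of some $KY$ with $F(Y)=0$. By adjunction we obtain maps $G\to Y\to\Psi Q\cong G$ whose composite $u$ satisfies $\epsilon K(\theta')K(u)\eta=1$.

Every composite $Q\to W\otimes k(x)\to Q$ is zero, because $\End Q$ is a field and the middle term is a direct sum of finite dimensional modules. Hence $v\mapsto g^{-1}\epsilon K(\theta')K(v)\eta$ is a ring homomorphism $\End G\to\End Q$. So $u$ is not nilpotent, and is therefore invertible. Thus $G$ is a summand of $Y$, which contradicts $F(G)\neq0$.
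\end{proof}

\section{Generators of global dimension three}

In this section we prove the main theorem, using the following result, whose proof occupies Sections 4 and 5.

\begin{proposition}\label{prop:finite}
If $\KG(A)$ is defined, then $A$ has only finitely many generic modules.
\end{proposition}

The main point of the construction is that, for large $j$, the functors $K'\Phi$ do not lengthen $I_j$ at all.

\begin{lemma}\label{lem:preinj}
Let $A$ be tame, and let $(\Phi,K)$ and $(\Phi',K')$ come from the chosen pencils for generic modules $G$ and $G'$, possibly equal. There is $n_0$ such that, for all $j$, every summand $I_m$ of $K'\Phi I_j$ satisfies $m\leq\max(j,n_0)$.
\end{lemma}
\begin{proof}
Here ``bounded'' means bounded independently of $j$. If $G\neq G'$, then almost all $K'R_\lambda$ have only bad eigenvalues and the same dimension. So infinitely many of them are isomorphic to one module $W'$. If $G=G'$, put $W'=W$.

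Choose $j$ distinct good points among these $\lambda$, and put $V=\bigoplus_{i=1}^jk_{\lambda_i}$. Evaluation at the $\lambda_i$ gives an epimorphism $L_j\to V$ with kernel $L_0$. Dually there is an exact sequence $0\to V\to I_j\to I_0\to0$. Since $\Phi$ is right exact and $K'$ is exact, the induced map
$$\varphi:K'\Phi V=V'\oplus(W'\otimes k^j)\longrightarrow K'\Phi I_j$$
has bounded kernel and cokernel. Here $V'=\eta(V)$ if $G=G'$, and $V'=0$ otherwise.

The projection of $\Ker\varphi$ to $W'\otimes k^j$ lies in $W'\otimes S$ for a subspace $S\subseteq k^j$ of bounded dimension. So the projection onto $W'\otimes(k^j/S)$ factors through $\operatorname{Im}\varphi$. The obstruction to extending it to $K'\Phi I_j$ lies in $\Ext^1(\Cok\varphi,W')\otimes(k^j/S)$, and it vanishes after a bounded enlargement of $S$. We obtain a split epimorphism $K'\Phi I_j\to W'\otimes(k^j/S)$ which kills $\varphi(V')$. Its kernel $Z$ has dimension at most $\dim V'+C$, for a constant $C$.

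If $G\neq G'$, then $Z$ is bounded and we are done. Let $G=G'$. The component $I_j\to Z$ of the unit restricts on $V$ to a map with bounded kernel. Its image therefore has bounded codimension in $Z$. But this map has zero component in every summand $I_m$ with $m>j$. So such summands are bounded.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $Y$ be a finite dimensional Kronecker module without preinjective summands. Only finitely many indecomposables embed in finite direct sums of copies of $Y$, and none of them is preinjective.
\end{lemma}
\begin{proof}
After a change of coordinate, the regular part $Y'$ of $Y$ is a $k[x]$-module killed by a polynomial $p\neq0$. Preinjective modules do not map to $Y$. A regular submodule of $Y^r$ lies in $Y'^r$, so it is killed by $p$. For large $n$, each map $L_n\to Y$ lands in $Y'$, and hence kills the image of $p:L_{n-\deg p}\to L_n$.
\end{proof}

\begin{theorem}\label{thm:main}
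Suppose that $\KG(A)$ is defined. Every $U\in\mod A$ is a direct summand of a generator-cogenerator $T$ with $\gldim\End_A(T)\leq3$.
\end{theorem}
\begin{proof}
By (F3) and Proposition \ref{prop:finite}, $A$ is tame with finitely many generic modules $G_s$. Fix a pencil for each, with functors $\Phi_s$ and $K_s$.

(i) We construct $T$. Choose $n$ at least as large as all the constants $n_0$ in Lemma \ref{lem:preinj}, and as every $m$ for which $I_m$ is a summand of some $K_s(A\oplus DA\oplus U)$. Put
$$B=A\oplus DA\oplus U\oplus\bigoplus_s\bigoplus_{j\leq n}\Phi_sI_j .$$
All preinjective summands of all $K_sB$ lie in $\mathcal I=\add\{I_0,\dots,I_n\}$. Let $Y_s$ be the non-preinjective part of $K_sB$, and let $\mathcal S_s$ consist of the submodules of finite direct sums of copies of $Y_s$. Define
$$\B=\{X\in\mod A\mid K_sX\in\add(\mathcal S_s\cup\mathcal I)\text{ for all }s\}.$$
Then $B\in\B$. By Lemma \ref{lem:sub}, each $\add(\mathcal S_s\cup\mathcal I)$ has finitely many indecomposables. So Lemma \ref{lem:nbhd}(i) gives, for each $s$, a functor which vanishes on $\B$ but not on $G_s$. By Lemma \ref{lem:limit}, $\B$ has only finitely many indecomposables. Hence $\B=\add T$ for a generator-cogenerator $T$ having $U$ as a summand.

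(ii) Let $X\in\mod A$, and take an exact sequence $0\to Y\to T_0\to X\to0$ in which $T_0\to X$ is a right $\B$-approximation. We show that $Y\in\B$. Fix $s$ and omit it from the notation. Write
$$KT_0=T'\oplus T'',\qquad KX=X'\oplus X'',$$
where $T',X'\in\mathcal I$, $T''\in\mathcal S$, and $X''$ has no summand in $\mathcal I$. Then $\Hom(\mathcal I,T''\oplus X'')=0$, so $T'$ maps into $X'$.

Since $\Phi X'\in\B$, adjunction shows that the inclusion $X'\to KX$ lifts to $KT_0$. The lift lands in $T'$. Thus $T'\to X'$ is a split epimorphism, and its kernel $Y'$ lies in $\mathcal I$. The Snake Lemma gives an exact sequence
$$0\to Y'\to KY\to Y''\to0,\qquad Y''=\Ker(T''\to X'').$$
Here $Y''\in\mathcal S$, as $\mathcal S$ is closed under submodules. The sequence splits, because $Y'$ is preinjective and $Y''$ has no preinjective summand. Hence $Y\in\B$.

(iii) Every $\End_A(T)$-module has a second syzygy of the form $\Hom_A(T,X)$. By (ii), this has projective dimension at most one.
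\end{proof}

Proposition \ref{prop:finite} and the conclusion of Lemma \ref{lem:limit} are, besides tameness, the only consequences of the hypothesis used in this proof.

\begin{corollary}
Suppose that $\KG(A)$ is defined. The representation dimension of $A$ is at most three, with equality if and only if $A$ is representation-infinite. The finitistic dimensions of $A$ and $A^{\op}$ are finite.
\end{corollary}
\begin{proof}
Combine Theorem \ref{thm:main} with \cite{Aus}, and with the theorem of Igusa and Todorov \cite{IT} that representation dimension at most three implies finite finitistic dimension.
\end{proof}

\begin{example}\label{ex:wild}
The conclusion of Theorem \ref{thm:main} fails for the Kronecker algebra with three arrows. Its indecomposable modules $X_p$ of dimension vector $(1,1)$ are parametrized by $p\in\mathbb P^2$. Write a smooth cubic $C\subset\mathbb P^2$ as the determinant of a $3\times3$ matrix of linear forms. This matrix presents a module $U$ such that $\Hom(U,X_p)\neq0$ exactly for $p\in C$.

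Suppose that $T$ is as in the theorem. Each $X_p$ has a $\Hom(T,-)$-exact resolution $0\to T_1\to T_0\to X_p\to0$ with $T_i\in\add T$ of bounded dimension. So one pair $(T_1,T_0)$ occurs for infinitely many $p\in C$. The monomorphisms with indecomposable cokernel form an open subset of $\Hom(T_1,T_0)$, which maps to $\mathbb P^2$ with infinite image. The image lies in $C$, since $\dim\Hom(U,T_0)>\dim\Hom(U,T_1)$. This is impossible, as $C$ has genus one.
\end{example}

\section{Large summands and the Auslander--Reiten translation}

In this section $A$ is tame, and we fix a pencil for a generic module $G$. The letter $c$ denotes a constant depending only on the fixed data, which we enlarge finitely many times.

\begin{lemma}\label{lem:ideal}
If $X$ and $Y$ are periodic, then $[\PP](X,Y)=[\PP'](X,Y)$. This subspace contains the maps factoring through projectives or injectives, and it is preserved by $\tau$.
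\end{lemma}
\begin{proof}
The functor $\tau$ identifies $\tHom(X,Y)$ with $\tHom(\tau X,\tau Y)$ modulo the maps through injectives. So $\dim\tHom(\tau^jX,\tau^jY)$ is non-decreasing in $j$. It is periodic, hence constant. Thus maps through injectives lie in $[\PP]$, and $\tau$ preserves $[\PP]$ on periodic modules. Induction on $i$ shows that maps through $\tau^iDA$ lie in $[\PP]$. The other inclusion is dual.
\end{proof}

\subsection{Preprojective summands}
Fix a good $\lambda$, and identify $R_\lambda$ with $\Psi k_\lambda$ by $\theta'$. For $X\in\mod A$ put
$$H(X)=\Hom(X,R_\lambda)=\Hom(KX,k_\lambda).$$
Let $H_n(X)$ consist of the maps $KX\to k_\lambda$ which factor through the evaluation $\ev:L_n\to k_\lambda$. This is an $\End(X)$-submodule. If $X$ has no summand $R_\lambda[m]$, then $H_n(X)$ consists of the maps vanishing on all summands $L_j$ of $KX$ with $j>n$. For $f\in H(X)$ we regard $\tau f$ as an element of $H(\tau X)$, defined modulo maps through injectives, via $\tau\Phi k_\lambda=\Psi k_\lambda$.

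\begin{lemma}\label{lem:H}
Let $X,Y\in\mod A$ have no summand $R_\lambda[m]$.
\begin{itemize}
\item[(i)] All maps $X\to R_\lambda$ through projectives or injectives lie in $H_c(X)$.
\item[(ii)] Modulo maps through injectives, each element of $H_n(\tau X)$ is $\tau f$ for some $f\in H_{n+c}(X)$.
\item[(iii)] If $f\in H(Y)\setminus H_n(Y)$ and $f'\in H_{n-c}(X)$, then $fu-f'\in H_c(X)$ for some $u:X\to Y$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The modules $KA$, $K(DA)$ and $W$ have only bad eigenvalues. So every map from one of them to $k_\lambda$ factors through $L_c$.

(ii) Such an element is a composite $\tau X\to\Psi L_n\to\Psi k_\lambda$. Since $\tau$ is full, it is the translate of a composite $X\to\Phi L_{n+2}\to\Phi k_\lambda$. The map $\Phi L_{n+2}\to M\xrightarrow{\theta'}M^+$ has image in $\Psi L_{n+c}$, and the claim follows.

(iii) The map $f$ is non-zero on a summand $L_j$ with $j>n$. So there is $\iota:L_n\to KY$ with $f\iota=\ev$. Write $f'=\ev\circ\pi$ with $\pi:KX\to L_{n-c}$. Lemma \ref{lem:transfer}(ii) gives $u$ such that $fu-h(\lambda)f'$ factors through $\add W$. Divide by $h(\lambda)$.
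\end{proof}

\begin{proposition}\label{prop:singular}
There is $n$ with the following property. If $X\cong\tau X$ is indecomposable and $KX$ has a summand $L_\ell$ with $\ell>n$, then $\tHom(X,R_\lambda)\neq0$.
\end{proposition}
\begin{proof}
For large $n$, the module $X$ is not one of the $R_\lambda[m]$, by Proposition \ref{prop:key}(i). Take $\ell$ maximal and assume $\ell>3c$. We omit $X$ from the notation $H_j(X)$. Fix an isomorphism $\tau X\cong X$. Then $\tau$ gives a bijection, preserving codimension, from the $\End(X)$-submodules of $H$ containing the maps through projectives to those containing the maps through injectives.

Put $U_0=H_{\ell-1}\neq H$. We claim that $U_j=\tau^jU_0$ is defined and contains $H_{\ell-1-c}$ for all $j\geq0$. Suppose that this holds for $j$. By Lemma \ref{lem:H}(i) and (ii), $U_{j+1}$ is defined and contains $H_{\ell-1-2c}\supseteq H_c$. It has the same dimension as $H_{\ell-1}$. So either it equals $H_{\ell-1}$, or it is not contained in $H_{\ell-1}$. In the second case it contains $H_{\ell-1-c}$ by Lemma \ref{lem:H}(iii). This proves the claim.

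Every $U_j$ contains the maps through projectives or injectives, and $f\in U_j$ if and only if $\tau f\in U_{j+1}$. By induction on $i$, every $U_j$ contains the maps through $\tau^{-i}A$. Hence $[\PP](X,R_\lambda)\subseteq U_0\neq H$.
\end{proof}

\subsection{Regular summands}
Fix $\lambda_0\in k$, and put $t=x-\lambda_0$ and $J_m=k[t]/(t^m)$. For $X\in\mod A$, let $\ell(X)$ be the largest $m\geq0$ such that $J_m$ is a summand of $KX$.

\begin{proposition}\label{prop:regular}
Suppose that $\KG(A)$ is defined. There is a constant $c'$ such that the following hold in $\mod A$.
\begin{itemize}
\item[(i)] If $\ell(X),\ell(Y)\geq m$, then some map $X\to Y$ factors through no module $U$ with $\ell(U)<m-c'$.
\item[(ii)] $\ell(\tau U)\geq\ell(U)-c'$ for all $U$.
\item[(iii)] If $\ell$ is unbounded on the modules $X$ with $\tau X\cong X$, then $\ell$ is bounded on $\PP$.
\end{itemize}
\end{proposition}
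\begin{proof}
We may assume that $\ell$ is unbounded on $\mod A$. Let $E=k[t,t^{-1}]/k[t]$. The \emph{order} of $e\in E$ is the least $n$ with $t^ne=0$. For $Y\in\Mod A$ consider the $k[x]$-modules
$$S(Y)=\Hom(k[x],KY)=\Hom(M,Y),\qquad S'(Y)=\Hom(KY,E)=\Hom(Y,\Psi E).$$
Composition gives a pairing $\langle b,a\rangle\in\Hom(k[x],E)=E$ for $b\in S'(Y)$ and $a\in S(Y)$.

The module $k[x]$ does not map to preprojective modules, and preinjective modules do not map to $E$. Hence, for $U\in\mod A$, a composite $k[x]\to KU\to E$ has order at most $\ell(U)$. In the same way, composites through direct sums of copies of $W$ or $K(DA)$ have order at most $c$.

For (i), choose $a\in S(X)$ and $\pi:KX\to J_m$ with $\pi a(1)=1$. Choose $b\in S'(Y)$ and $\iota:J_m\to KY$ with $b\iota$ injective. Lemma \ref{lem:transfer}(i) gives $f$ such that $\langle b,fa\rangle$ has order at least $m-c$. This proves (i). The rest of the proof has four steps.

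\emph{Step 1: primitive elements.} The Auslander--Reiten formulas for $J_n\cong\tau J_n$ give
\begin{equation}\label{eq:div}
\begin{aligned}
a\in t^nS(Y)&\ \Longleftrightarrow\ \pi a=0\text{ for all }\pi:KY\to J_n,\\
b\in t^nS'(Y)&\ \Longleftrightarrow\ b\iota=0\text{ for all }\iota:J_n\to KY.
\end{aligned}
\end{equation}
Indeed, $a\in t^nS(Y)$ means that the pushout of $0\to k[x]\xrightarrow{t^n}k[x]\to J_n\to0$ along $a$ splits. This can be tested after a further pushout along all $\pi$. The second line is dual, using $0\to J_n\to E\xrightarrow{t^n}E\to0$.

Call $a\in S(Y)$ \emph{primitive} if $t^na\notin t^{n+1}S(Y)$ for all $n$, and likewise for $b\in S'(Y')$. By \eqref{eq:div}, this means that for every $n$ there is $\pi:KY\to J_n$ with $\pi a(1)=1$, respectively $\iota:J_n\to KY'$ with $b\iota$ injective.

For $U\in\mod A$, let $o_{a,b}(U)$ be the largest order of $\langle b,fa\rangle$, where $f:Y\to Y'$ factors through $U$. If $a$ and $b$ are primitive, apply Lemma \ref{lem:transfer}(i) twice with $V=J_{\ell(U)}$, to construct maps $Y\to U\to Y'$. This gives
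\begin{equation}\label{eq:height}
\ell(U)-c\leq o_{a,b}(U)\leq\ell(U).
\end{equation}

\emph{Step 2: the effect of $\tau$.} For $a\in S(Y)$ and $b\in S'(Y')$ put
$$a^\tau=\tau(a)\theta'\in S(\tau Y),\qquad b^\tau=\tau(\theta_Eb)\in S'(\tau Y').$$
We claim that for every $f:Y\to Y'$,
\begin{equation}\label{eq:tau}
t^c\bigl(\langle b^\tau,\tau(f)a^\tau\rangle-gh\langle b,fa\rangle\bigr)=0.
\end{equation}
Put $e=\langle b,fa\rangle:k[x]\to E$. By Proposition \ref{prop:key}(iii), $\theta_Ebfa=\Phi(he)+w$, where the adjoint of $w$ factors through a map $u:k[x]\to W\otimes E$.

On $\Hom(k[x],W\otimes E)$ consider the operator $\partial u=ux-xu$. Its image contains all multiples of $t^c$, as we check for each indecomposable summand $W_0$ of $W$.
\begin{itemize}
\item If $W_0$ is preprojective or has eigenvalue $\infty$, the space is zero.
\item If $W_0$ is preinjective, the space is $\Hom_k(k[x],E)$, and $\partial u'=u$ can be solved recursively.
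\item Otherwise the space is $W_0\otimes E$. Here $\partial$ is invertible unless the eigenvalue is $\lambda_0$, in which case $t^c$ kills $W_0$ and hence $\Cok\partial$.
\end{itemize}
So $t^cw=w'x-xw'$ for some $w':M\to\Phi E$. The map $v\mapsto t^c\epsilon K(\tau(v)\theta')\eta$ from $\Hom(M,\Phi E)$ to $E$ is well defined, since $t^c$ kills the contribution of injectives. It is linear for both actions of $k[x]$, so it kills $w'x-xw'$. It sends $\Phi(he)$ to $t^cghe$. This proves \eqref{eq:tau}, after enlarging $c$.

Let $v_0$ be the order of vanishing of $gh$ at $\lambda_0$. Since $\tau$ is full, \eqref{eq:tau} implies
\begin{equation}\label{eq:shift}
o_{a^\tau,b^\tau}(\tau U)=o_{a,b}(U)-v_0\quad\text{whenever }o_{a,b}(U)>c+v_0.
\end{equation}

\emph{Step 3: test modules.} We construct an integer $N$ and a class $\W\subseteq\Mod A$, closed under $\tau$, such that
\begin{itemize}
\item[(a)] for $Y\in\W$ and $n>N$, the module $J_n$ is not a summand of $KY$;
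\item[(b)] there are $Y,Y'\in\W$ with primitive elements $a\in S(Y)$ and $b\in S'(Y')$.
\end{itemize}
Let $C_n\in\F$ be the composite of $K$ with the simple functor at $J_n$. Infinitely many $C_n$ are non-zero. Let $\beta\geq0$ be the least ordinal such that almost all $C_n$ lie in $\F_\beta$. Let $\W$ be the common zero locus of $\F_\beta$. Then (a) holds.

Each $F\in\F_\beta$ has a finite filtration whose factors either are simple functors at injective modules or vanish on injectives. Factors of the first kind vanish on every $\tau Y$. For a factor $F'$ of the second kind we have $F'\circ\tau\in\F_\beta$. Indeed, $-\circ\tau$ is an equivalence between two Serre subcategories of $\F$, so it preserves their Krull--Gabriel filtrations. Thus $\tau\W\subseteq\W$.

For (b) it is enough to show that the adic module at $\lambda_0$ and the Pr\"ufer module $E$ occur as summands of modules in $K\W$. Suppose that one of them does not. By (F1), there is a finitely presented functor $F$ on Kronecker modules which is non-zero on it, with $F\circ K\in\F_\beta$. Then $F(J_n)\neq0$ for almost all $n$. So any finite number of the corresponding simple functors occur together in a filtration of $F$. But $F\circ K$ has finite length in $\F/\F_\gamma$ for some $\gamma<\beta$. Hence almost all $C_n$ lie in $\F_\gamma$, a contradiction.

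Now (ii) follows from \eqref{eq:height} and \eqref{eq:shift}.

\emph{Step 4: iteration.} Let $Y\in\W$, and let $S$ be $S(Y)$ or $S'(Y)$. If $z\in t^NS$ and $tz=0$, then $z$ is divisible by all powers of $t$. Otherwise $z=t^{n-1}z'\notin t^nS$ for some $n>N$, and \eqref{eq:div} makes $J_n$ a summand of $KY$.

Suppose that $n>N$ and $t^na=t^{n+e}a'$. Applying the last remark to $z=t^{n-1}(a-t^ea')$ gives $t^{n-1}a\in t^{n-1+e}S$. By descending induction, $t^Na\in t^{N+e}S$. Consequently, for $a\in S$, either $t^Na$ is divisible by all powers of $t$, or $t^Na=t^{N+e}a_1$ for some $e\geq0$ and some primitive $a_1$.

Start from primitive $a,b$ as in (b), and apply this to $a^\tau$ and $b^\tau$. The first alternative would bound $o_{a^\tau,b^\tau}$ by $N$, contrary to \eqref{eq:height} and \eqref{eq:shift}. So we obtain new primitive elements $a_1,b_1$ on modules in $\W$, and an integer $\delta$, such that
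$$o_{a_1,b_1}(\tau U)=o_{a,b}(U)+\delta\quad\text{whenever }o_{a,b}(U)>c_1:=c+v_0+2N.$$
The integer $\delta$ does not depend on $U$. Iterating, we obtain functions $o_0,o_1,\dots$, all satisfying \eqref{eq:height}.

Choose $X\cong\tau X$ with $\ell(X)>c_1+c$, and let $\ell(U)>c_1+2c$. By induction on $j$,
$$o_j(\tau^jU)=o_0(U)+o_j(X)-o_0(X)\geq\ell(U)-2c>c_1 .$$
So $\tau^jU\neq0$ for all $j$, and $U\notin\PP$. This proves (iii).
\end{proof}

\section{Finiteness of the set of generic modules}

In this section we prove Proposition \ref{prop:finite}. We assume that $\KG(A)$ is defined, and fix a pencil for each generic module.

\begin{definition}
A generic module with family $(R_\lambda)$ is \emph{crossing} if there is a periodic module $X$ such that $\tHom(X,R_\lambda)\neq0$ for infinitely many $\lambda$, or $\tHom(R_\lambda,X)\neq0$ for infinitely many $\lambda$.
\end{definition}

This notion is self-dual by Lemma \ref{lem:ideal}. We shall show that the set of crossing modules has no isolated point, and that it is non-empty if there are infinitely many generic modules.

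For periodic $X$ and $Z$, let $\mathbb E(Z,X)\subseteq\Ext^1(Z,X)$ consist of the extensions $0\to X\to Y\to Z\to0$ along which every map from $X$ to a module in $\PP$ extends. These classes are stable under pullback; they belong to a relative theory in the sense of \cite{AS}. By the Auslander--Reiten formula, $\mathbb E(Z,X)$ is the annihilator of $[\PP](X,\tau Z)$. Hence
$$\mathbb E(Z,X)\cong D\tHom(X,\tau Z).$$
By Lemma \ref{lem:ideal}, it is also described by the dual condition that every map from a module in $\PP'$ to $Z$ lifts to $Y$.

\begin{lemma}\label{lem:middle}
For an extension in $\mathbb E(Z,X)$, each indecomposable summand of the middle term $Y$ is periodic or lies in $\PP\cap\PP'$.
\end{lemma}
\begin{proof}
Apply $\nu$ to a horseshoe of projective presentations. Since $\Hom(Y,A)\to\Hom(X,A)$ is surjective, $\nu X\to\nu Y$ is injective. So we obtain an exact sequence $0\to\tau X\to\tau Y\oplus I\to\tau Z\to0$ with $I$ injective.

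This sequence lies in $\mathbb E(\tau Z,\tau X)$. Indeed, a map from $\tau X$ to a module $U\in\PP$ is, modulo maps through injectives, the translate of a map $X\to\tau^{-1}U$, and the latter extends to $Y$. By iteration, $\dim\tau^jY\leq\dim\tau^jX+\dim\tau^jZ$ is bounded for $j\geq0$. By Theorem \ref{thm:CB}(i), each indecomposable summand of $Y$ is therefore periodic or in $\PP$. Dually, it is periodic or in $\PP'$.
\end{proof}

\begin{lemma}\label{lem:long}
Let $X$ be periodic, with $\tHom(X,R_\lambda)\neq0$ for infinitely many $\lambda$. Then the modules $KY$, with $Y$ periodic and indecomposable, have summands $L_j$ with $j$ arbitrarily large.
\end{lemma}
\begin{proof}
For good $\lambda$ put $\mathbb E^0_\lambda=\mathbb E(R_\lambda,X)$ and
$$\mathbb E^{r+1}_\lambda=\sum_{\mu\neq\lambda}\mathbb E^r_\mu\circ\Hom(R_\lambda,R_\mu),$$
where $\mu$ runs over the good points. These subspaces decrease with $r$. By the Harada--Sai lemma they all vanish for large $r$. So for some $r$ there are infinitely many $\lambda$ with $\mathbb E^r_\lambda\neq\mathbb E^{r+1}_\lambda$. Choose $m$ such points $\lambda_i$, and classes $\xi_i\in\mathbb E^r_{\lambda_i}\setminus\mathbb E^{r+1}_{\lambda_i}$. They define an extension
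$$0\to X\to Y\to\textstyle\bigoplus_iR_{\lambda_i}\to0.$$
By the choice of $\xi_i$, no composite $R_{\lambda_i}\to Y\to R_{\lambda_i}$ is invertible.

Put $V=\bigoplus_ik_{\lambda_i}$. Then $KY$ is an extension of $V\oplus W^m$ by $KX$. All but at most $\dim\Ext^1(W,KX)$ copies of $W$ split off. So $KY$ has a summand $Z$ such that $Z\to V$ is surjective, with kernel $Z_0$ of dimension at most $C$, where $C$ is independent of $m$. For $\mu$ different from all $\lambda_i$, the space $\Hom(Z,k_\mu)$ embeds in $\Hom(Z_0,k_\mu)$. Thus $Z$ has at most $C$ indecomposable preprojective summands.

Suppose that these all have dimension at most $n$. The preinjective part of $Z$ maps to zero in $V$. So for at least $m-Cn$ indices $i$, the regular part of $Z$ with eigenvalue $\lambda_i$ maps onto $k_{\lambda_i}$. At most $C$ of these maps have non-zero kernel. If $m>Cn+C$, one of them is an isomorphism. By Lemma \ref{lem:mult}, this gives an invertible composite $R_{\lambda_i}\to Y\to R_{\lambda_i}$, a contradiction.

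Hence $KY$ has arbitrarily large preprojective summands as $m$ grows. Now apply Lemma \ref{lem:middle}.
\end{proof}

\begin{lemma}\label{lem:tube}
Suppose that the conclusion of Lemma \ref{lem:long} holds. For each $n$ there is a generic module $G'$, with family $(R'_\mu)$, such that almost all $KR'_\mu$ have a summand $L_j$ with $j>n$.
\end{lemma}
\begin{proof}
A component of the stable Auslander--Reiten quiver which contains a periodic module is finite or a tube \cite{HPR}. A non-stable neighbor of a periodic module lies in $\PP\cap\PP'$. So almost all of these components are tubes which are entire components of the Auslander--Reiten quiver. In each of the other tubes, almost all meshes are almost split sequences.

We first show that $j$ is bounded on each tube. By the mesh relations, the difference of dimensions along an arrow of the tube is bounded. Irreducible maps are injective or surjective. So going once around the tube gives each module $Y$ in it a nilpotent endomorphism $\varphi$ with bounded cokernel. The map $K\varphi$ induces a nilpotent endomorphism of the preprojective quotient of $KY$, again with bounded cokernel. This endomorphism preserves the sum of the largest summands $L_j$, and acts on it by a nilpotent scalar matrix. Its kernel therefore contains a copy of $L_j$, so $j$ is bounded.

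Fix a good $\lambda$, and consider $F_n=D(H/H_n)\in\F$, in the notation of Section 4. By the above, $F_n$ is non-zero on infinitely many tubes. Choose one which is an entire component, and which contains no summand of the modules representing the terms of a projective resolution of $F_n$. For $F\in\F$, let $f_F(m)$ be the sum of $\dim F(Y)$ over the modules $Y$ of quasi-length $m$ in this tube. The function $\dim F$ is additive on almost all almost split sequences. So $f_F$ is eventually affine, with a slope $\sigma(F)\in\mathbb N$.

The function $\sigma$ is additive and vanishes on simple functors. Moreover $f_{F_n}(m)=mf_{F_n}(1)$, so $\sigma(F_n)>0$. By (F2), there is a generic module $G'$ with $F_n(G')\neq0$. Almost all $R'_\mu$ lie outside the tube of $R_\lambda$, so the claim follows from \eqref{eq:spec}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
(i) There is no crossing generic module. Let $G$ be crossing, and let $F(G)\neq0$. By duality we may assume that Lemma \ref{lem:long} applies. Take $G'$ as in Lemma \ref{lem:tube}, with $n$ large. Then $G'\neq G$ by Proposition \ref{prop:key}(i). We have $F(G')\neq0$ by Lemma \ref{lem:nbhd}(ii) and \eqref{eq:spec}. By Proposition \ref{prop:singular}, $\tHom(R'_\mu,R_\lambda)\neq0$ for a fixed good $\lambda$ and almost all $\mu$, so $G'$ is crossing. Thus the set of crossing modules has no isolated point. It is empty by (F3).

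(ii) Suppose that there are infinitely many generic modules, and let $G$ be a limit of them as in Lemma \ref{lem:limit}. Given $n$, apply Lemma \ref{lem:nbhd}(i) to the finite set of indecomposable Kronecker modules of dimension at most $n$ which do not have a good eigenvalue. We find a generic module $G'\neq G$ such that almost all $KR'_\mu$ have a summand outside this set. Almost all $KR'_\mu$ have only bad eigenvalues, by Lemma \ref{lem:mult}. Hence infinitely many of them share an indecomposable summand $V_n$ of dimension greater than $n$.

After passing to a subsequence, the $V_n$ are all preprojective, all preinjective, or all regular with the same bad eigenvalue. In the first case $G'$ is crossing for large $n$, by Proposition \ref{prop:singular}. The second case is dual. In the third case we may assume that the eigenvalue is finite. By Proposition \ref{prop:regular}(iii), $\ell$ is bounded on $\PP$. For large $n$, Proposition \ref{prop:regular}(i) then gives $\tHom(R'_\mu,R'_{\mu'})\neq0$ for all $\mu,\mu'$ in an infinite set. So $G'$ is crossing in this case too. This contradicts (i).
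\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Application to $n$-cluster-tilting subcategories}

\begin{theorem}\label{thm:rigid}
Suppose that $\KG(A)$ is defined. Let $\B$ be a full subcategory of $\mod A$, closed under direct summands, with $\Ext^1_A(\B,\B)=0$. Then $\B$ has finitely many indecomposables. In particular, every $n$-cluster-tilting subcategory of $\mod A$ with $n\geq2$ has an additive generator.
\end{theorem}
\begin{proof}
Suppose not. By Lemmas \ref{lem:limit} and \ref{lem:nbhd}(i), there is a generic module for which the modules $KX$ with $X\in\B$ have infinitely many non-isomorphic indecomposable summands. None has a good eigenvalue, since the modules $R_\lambda[m]$ have self-extensions. Using the two symmetries of Section 2, we may assume that these summands include infinitely many $L_j$, or infinitely many $k_{\lambda_0}[m]$ for one $\lambda_0\in k$.

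In the first case choose $X,Y\in\B$ such that $L_m$ is a summand of $KY$ and $L_j$ is a summand of $KX$, with $m>c$ and $j>m+2c$. Take $f\in H(X)\setminus H_{j-1}(X)$. By Lemma \ref{lem:H}(i) and (ii), $\tau f\notin H_{j-1-c}(\tau X)$. Since $H_m(Y)\neq H_c(Y)$, Lemma \ref{lem:H}(iii) gives $u:Y\to\tau X$ with $\tau(f)u\notin H_c(Y)$. So $u$ does not factor through an injective module. Hence $\Ext^1(X,Y)\cong D\overline{\Hom}(Y,\tau X)\neq0$.

In the second case choose $X\in\B$ with $\ell(X)>\ell(DA)+2c'$. By Proposition \ref{prop:regular}(i) and (ii), some map $X\to\tau X$ does not factor through an injective module. Hence $\Ext^1(X,X)\neq0$. Both cases contradict the assumption.
\end{proof}

\end{document}
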